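# The $O(G)$ Conjecture is true for graphs of prime power weight with cyclic critical group

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that if a relative critical group of a strongly connected graph $G$ has cyclic $p$-part, then some right-resolver from $G$ onto its maximal bunchy factor has degree prime to $p$. The $O(G)$ Conjecture and the Bunchy Factor Conjecture follow for $G$ when, in addition, the weight of $G$ is a power of $p$.

## 1. Introduction

Right-resolving graph homomorphisms generalize the road colourings of Adler, Goodwyn and Weiss [1] to graphs whose out-degree is not constant. They are the basic maps in the classification of one-sided Markov chains by Ashley, Marcus and Tuncel [2]. That work raised the $O(G)$ Conjecture: every strongly connected graph has a unique minimal synchronizing factor. The conjecture contains the road colouring problem, which was solved by Trahtman [14] after work of Friedman [7], Kari [9] and others (see [3], [5] for periodic graphs). MacDonald [12] proposed a strengthening, the Bunchy Factor Conjecture, which asserts that some right-resolver from $G$ onto a canonical factor $B(G)$ has degree one.

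Both conjectures have been proved for graphs of certain special shapes. MacDonald [12] treated the almost bunchy graphs and the graphs whose minimal factor is a cycle of bunches. Morrison [13] treated the weakly almost bunchy graphs, and proved the Bunchy Factor Conjecture for bi-resolving graphs. These proofs construct a stable pair of states, in the sense of [6], and use the shape of the graph to do so.

In this paper we put no restriction on the shape of the graph, and we study the degree one prime at a time. We attach to $G$ a finite abelian group $K(G)$, the cokernel of its Laplacian relative to $B(G)$. We prove that a prime $p$ cannot divide all the degrees unless $K(G)$ contains $\mathbb Z/p\oplus\mathbb Z/p$ (Section 6). In particular, the degrees have greatest common divisor one whenever $K(G)$ is cyclic. Every degree divides an integer $w(G)$, a version of Friedman's weight. We deduce both conjectures when $w(G)$ is a power of $p$ and the $p$-part of $K(G)$ is cyclic (Section 7).

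This falls short of the full conjectures, which we do not settle. Section 8 explains where the two hypotheses are used.

Synchronization is easy if one may choose a new colouring at every step (Section 3). The difficulty is that a single colouring ties together the choices made at different visits to the same state. The Untying Lemma of Section 5 shows that these ties are harmless for any one linear condition. The hypothesis on $K(G)$ supplies one linear condition that every colouring of degree divisible by $p$ must satisfy.

## 2. General background

All graphs are finite, directed and strongly connected, with at least one edge. Loops and parallel edges are allowed. An edge $e$ has source $s(e)$ and target $t(e)$. For symbolic dynamics in general, see [11].

A *right-resolver* $\Phi:G\to H$ is a surjective graph homomorphism which, for each state $x$, maps the edges leaving $x$ bijectively to the edges leaving the image of $x$. We write $\partial$ for its map on states and $V_I=\partial^{-1}(I)$ for the *fibre* over a state $I$ of $H$. A path $u$ from $I$ lifts uniquely at each $x\in V_I$. We write $x\cdot u$, or $x\cdot_\Phi u$, for the end of the lift.

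The *degree* $\deg\Phi$ is the least cardinality of a set $V_I\cdot u$, and a set $V_I\cdot u$ of this cardinality is a *minimal image*. The following facts are immediate from the definition and strong connectedness.

1. A path from $I$ maps any minimal image in $V_I$ bijectively onto a minimal image.
2. From every $I$ there is a path $u$ such that $V_I\cdot u$ is minimal. Every state of $G$ lies in a minimal image.
3. If $V_I\cdot u$ is minimal, then $u$ maps every minimal image in $V_I$ bijectively onto $V_I\cdot u$.

Taking the preimage of one point of $V_I\cdot u$ in fact 3, we obtain a set $S_I\subset V_I$ such that

$$|S_I\cap U|=1\quad\text{for every minimal image } U\subset V_I. \tag{2.1}$$

Degrees multiply under composition. Indeed, let $\Psi:G\to G'$ and $\Delta:G'\to H$ be right-resolvers. For a path $u$ from $I$ in $H$, let $U$ and $U'$ be the images under $u$ of the fibres over $I$ in $G$ and $G'$. The part $U_y$ of $U$ over $y\in U'$ contains the image of a whole fibre of $\Psi$. Hence $|U_y|\ge\deg\Psi$ and $|U|\ge\deg\Delta\,\deg\Psi$. Now choose $u$ so that both $U$ and $U'$ are minimal. If $|U_y|>\deg\Psi$ for some $y$, then some path from $y$ merges two states of $U_y$, contrary to fact 1. So equality holds.

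A right-resolver of degree one is *synchronizing*. If there is one from $G$ to $H$, we write $H\le_S G$.

A *congruence* for $\Phi$ is an equivalence relation $\rho$ whose classes lie in fibres, such that $x\,\rho\,x'$ implies $(x\cdot e)\,\rho\,(x'\cdot e)$ for every edge $e$ leaving $\partial x$. The quotient graph $G/\rho$ has an edge $([x],e)$ from $[x]$ to $[x\cdot e]$. Then $\Phi$ factors into right-resolvers $G\to G/\rho\to H$.

Every $G$ has a unique minimal right-resolving factor $M(G)$, and all right-resolvers $G\to M(G)$ have the same state map $\Sigma_G$ (Theorem 3.2 and Corollary 3.3 of [2]). Consequently, for any right-resolver $G\to H$ we have $M(H)=M(G)$ and $\Sigma_G=\Sigma_H\circ\partial$.

Let $\approx$ be the smallest equivalence relation on the states of $G$ satisfying the rule

$$s(f)\approx s(f')\ \text{ and }\ \Sigma_G(t(f))=\Sigma_G(t(f'))\quad\Longrightarrow\quad t(f)\approx t(f'). \tag{2.2}$$

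The graph $G$ is *bunchy* if $\approx$ is equality. In general $\approx$ is a congruence for every right-resolver $G\to M(G)$, and the quotient is the *maximal bunchy factor* $B(G)$ of [12].

The Bunchy Factor Conjecture for $G$ says that $B(G)\le_S G$. The $O(G)$ Conjecture for $G$ says that $\{H:H\le_S G\}$ has a unique $\le_S$-minimal element up to isomorphism. We pass from one to the other with the following result of MacDonald ([12]; Theorem 3.3(3) of [13]):

(2.3) *Up to isomorphism, at most one $\le_S$-minimal element of $\{H:H\le_S G\}$ is bunchy.*

## 3. Folding and mixed words

Fix the state map $\partial$ of a right-resolver $G\to H$. A *colouring of $G$ over $H$* is any right-resolver with this state map. A *colouring of $G$*, without qualification, is a colouring over $B(G)$ whose state map is the quotient map.

Two distinct states of one fibre are *siblings* if some state has an edge to each of them. A *swap at $x$* exchanges the images of two edges that lead from $x$ into the same fibre. Any two colourings over $H$ are joined by a sequence of swaps.

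For colourings $\Phi$ and $\Phi'$, the states $x\cdot_\Phi e$ and $x\cdot_{\Phi'}e$ are equal or are siblings. So a congruence for one colouring which contains all sibling pairs is a congruence for every colouring. We say that $G$ *folds onto* $H$ if the smallest such congruence has the fibres as its classes.

Every $G$ folds onto $B(G)$. To see this, let $\rho$ be a congruence over $B(G)$ containing all sibling pairs. Suppose that edges $f,f'$ have $\rho$-related sources, and that their targets have the same image in $M(G)$. By (2.2) the targets lie in one fibre over $B(G)$. With $e=\Phi(f)$, the state $t(f)=s(f)\cdot e$ is related to $s(f')\cdot e$, which is $t(f')$ or a sibling of it. Thus $\rho$ satisfies (2.2), and so it contains $\approx$.

A *mixed word* is a sequence $m=(e_1,\Phi_1)\cdots(e_n,\Phi_n)$, where $e_1\cdots e_n$ is a path in $H$ and the $\Phi_i$ are colourings over $H$. It acts on the fibre over $s(e_1)$, using $\Phi_i$ at step $i$.

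LEMMA 3.1. *If $G$ folds onto $H$, then every fibre is mapped to a single state by some mixed word.*

*Proof.* We use the familiar argument about minimal images that differ in one state ([14], [12]). Define minimal images using mixed words in place of paths. Facts 1–3 of Section 2 still hold.

For $x,x'\in V_I$, write $x\equiv x'$ if $x\cdot m=x'\cdot m$ whenever $V_I\cdot m$ is minimal. This is a congruence, because a mixed word with minimal image still has minimal image when a step is put in front of it.

Let $y,y'$ be siblings reached from $x$. Choose an edge $e$ and colourings $\Phi,\Phi'$, differing by a swap at $x$, with $x\cdot_\Phi e=y$ and $x\cdot_{\Phi'}e=y'$. Let $U$ be a minimal image containing $x$, and put $U_0=(U\setminus\{x\})\cdot_\Phi e$. Then $U_0\sqcup\{y\}$ and $U_0\sqcup\{y'\}$ are minimal images. A mixed word with minimal image maps both bijectively onto the same set, so $y\equiv y'$.

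Since $G$ folds onto $H$, the classes of $\equiv$ are the fibres. So minimal images are single states. □

LEMMA 3.2. *Let $\Psi:G\to H$ be a right-resolver with state map $\partial$.*

(a) *The relation $\approx$ on $H$ is the equivalence relation generated by the pairs $(\partial x,\partial x')$ with $x\approx x'$.*

(b) *If $\Psi$ is synchronizing, then the degree of any colouring of $H$ is the degree of some colouring of $G$.*

*Proof.* (a) The pullback of $\approx$ from $H$ satisfies (2.2), so $x\approx x'$ implies $\partial x\approx\partial x'$.

Conversely, we check that the generated relation satisfies (2.2). Let $a_0,\dots,a_k$, with $k\geq 1$, be states of $H$ such that each consecutive pair is the image of an $\approx$-related pair. Let $g_0,g_k$ be edges from $a_0,a_k$ whose targets lie over the same state $J$ of $M(G)$. All the $a_i$ lie over one state of $M(G)$, so each has an edge $g_i$ with target over $J$. Lift $g_i$ and $g_{i+1}$ at $\approx$-related states. By (2.2) the lifts have $\approx$-related targets. Hence $t(g_0)$ and $t(g_k)$ are related.

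(b) Let $\Phi:H\to B(H)$ be a colouring, and put $\Theta=\Phi\circ\Psi$. Then $\deg\Theta=\deg\Phi$. By (a) and (2.2), the relation $\approx$ on $G$ is a congruence for $\Theta$. Thus $\Theta=\Delta\circ\Phi'$, where $\Phi'$ is a colouring of $G$ and $\Delta:B(G)\to B(H)$ is a right-resolver. It suffices to show that $\deg\Delta=1$.

By Lemma 3.1, a mixed word of $H$ over $B(H)$ collapses a fibre of $H$. Composing its colourings with $\Psi$ gives a mixed word of $G$ over $B(H)$ which sends a fibre of $\Theta$ into a fibre of $\Psi$. As $\Psi$ is synchronizing, this word can be extended to one that collapses the fibre of $\Theta$. By (2.2), the action of a step on $\approx$-classes does not depend on the colouring used. So the underlying path collapses a fibre of $\Delta$. □

## 4. The weight and the relative critical group

A *weighting* $\tau$ assigns a positive integer to each ordered pair of states of $M(G)$. It gives each edge $f$ of $G$ the weight $\tau_f=\tau(\Sigma_G(s(f)),\Sigma_G(t(f)))$, and likewise for every right-resolving factor of $G$. The reader may keep $\tau\equiv1$ in mind.

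We regard states as basis vectors and let operators act on the right. The *Laplacian* of $G$ is defined by

$$xL=\sum_{s(f)=x}\tau_f\,\bigl(x-t(f)\bigr).$$

Every vector in its image has coordinate sum zero, so $L$ is singular over every field. By the Perron–Frobenius theorem, its rational kernel is spanned by a positive primitive integer vector $\mu_\tau$. The *weight* $w(G)$ is the greatest common divisor of the sums of $\mu_\tau$ over the $\approx$-classes, taken over all classes and all weightings.

Let $\Phi$ be a colouring of $G$ over $H$, and let $F$ be a field. On $F^{V(G)}$, let $P_I$ be the coordinate projection onto $V_I$. For a path $u$ from $I$, let $A_u^\Phi$ send $x$ to $x\cdot_\Phi u$ if $x\in V_I$, and to $0$ otherwise. For a mixed word $m$, let $A_m$ be the product of the operators of its steps. Then

$$L=\sum_{e\in E(H)}\tau_e\,\bigl(P_{s(e)}-A_e^\Phi\bigr) \tag{4.1}$$

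for every colouring $\Phi$. A *$\Phi$-submodule* is a subspace invariant under all $P_I$ and all $A_e^\Phi$. By (4.1) it is invariant under $L$.

The linear extension of $\partial$ intertwines the Laplacians of $G$ and $H$. Its kernel $\Lambda(G/H)\subset\mathbb Z^{V(G)}$ consists of the vectors with sum zero on every fibre. By analogy with the critical group of a graph [4], define the *relative critical group*

$$K_\tau(G)=\Lambda/\Lambda L,\qquad \Lambda=\Lambda(G/B(G)).$$

It is finite, because $\mu_\tau\notin\Lambda\otimes\mathbb Q$. We write $K(G)$ when $\tau\equiv1$, and set

$$r_p(G)=\min_\tau\ \dim_{\mathbb F_p}\bigl(K_\tau(G)\otimes\mathbb F_p\bigr).$$

The dimension here is the nullity of $L$ on $\Lambda\otimes\mathbb F_p$. In particular, $r_p(G)\le1$ if the $p$-part of $K(G)$ is cyclic.

If $H$ is a right-resolving factor of $G$, then by Lemma 3.2(a) the lattice $\Lambda(G/B(G))$ maps onto $\Lambda(H/B(H))$. So $K_\tau(H)$ is a quotient of $K_\tau(G)$, and

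$$r_p(H)\le r_p(G). \tag{4.2}$$

For a colouring $\Phi$ of $G$ over $H$, let $C^\Phi\subset F^{V(G)}$ be the span of the indicator vectors $1_U$ of its minimal images. By fact 1 this is a $\Phi$-submodule. Summing coordinates over the sets $S_I$ of (2.1) gives a linear surjection

$$\sigma:C^\Phi\to F^{V(H)},\qquad \sigma(1_U)=I\quad\text{for }U\subset V_I. \tag{4.3}$$

This map intertwines $P_I$, $A_e^\Phi$ and $L$ with the corresponding operators for the identity map of $H$. In particular, $L$ is singular on $C^\Phi$.

The next lemma is Friedman's divisibility theorem [7] in our setting (see also [8]).

LEMMA 4.1. *The degree of every colouring of $G$ divides $w(G)$.*

*Proof.* Take $F=\mathbb Q$ and $H=B(G)$. Since $L$ is singular on $C^\Phi$, we have $\mu_\tau\in C^\Phi$. For every vector of $C^\Phi$, the sum over $V_I$ is $\deg\Phi$ times the sum over $S_I$, because this holds for each $1_U$. For $\mu_\tau$, the sum over $S_I$ is an integer. □

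## 5. Untying

The next lemma is the main tool. Its use of a shortest chain is in the spirit of the theory of structural controllability [10]. There the parameters are generic, whereas here only finitely many choices are available at each state.

UNTYING LEMMA 5.1. *Let $v\in F^{V(G)}$, and let $h$ be a linear functional on $F^{V(G)}$. Suppose that for every path $u$ in $H$, the value $h(vA_u^\Phi)$ is the same for all colourings $\Phi$ over $H$. Then for every mixed word $m$, the value $h(vA_m)$ depends only on the underlying path of $m$.*

*Proof.* Fix a colouring $\Phi_0$, and write $x\cdot e$ and $A_u$ for its transitions. For any colouring $\Phi$ and vector $z$,

$$zA_e^\Phi=zA_e+\sum_{x\in V_{s(e)}}z(x)\,\bigl(x\cdot_\Phi e-x\cdot e\bigr). \tag{5.1}$$

A *chain* consists of the following data:

- a path in $H$ with a factorization $u_0e_1u_1\cdots e_ju_j$, where $j\ge1$, the $e_i$ are edges, and the $u_i$ are possibly empty paths;
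- for each $i$, a *marked state* $x_i\in V_{s(e_i)}$, and a state $y_i\in V_{t(e_i)}$ to which $x_i$ has an edge.

The *length* of the chain is the length of its path. The *position* of the mark $x_i$ is the number of edges preceding $e_i$. Put $d_i=y_i-x_i\cdot e_i$. The *value* of the chain is

$$(vA_{u_0})(x_1)\cdot(d_1A_{u_1})(x_2)\cdots(d_{j-1}A_{u_{j-1}})(x_j)\cdot h(d_jA_{u_j}).$$

Let $m$ be a mixed word with underlying path $u$. Expanding each step by (5.1) shows that $h(vA_m)-h(vA_u)$ is a sum of values of chains on $u$. The sum runs over those chains in which each $y_i$ is the image of $x_i$ under the corresponding step of $m$. So it suffices to show that every chain has value zero.

Suppose not, and let $n$ be the least length of a chain of nonzero value. Call the nonzero chains of length $n$ *shortest*.

We claim that each state occurs at no more than one position among all the shortest chains. Suppose that $x$ is marked at position $a$ in one of them and at position $b>a$ in another, or in the same one. Follow the first chain until it reaches this mark, and then follow the second chain from its mark onward. This is a chain, because both paths are at $\partial x$ at the point of splicing. Every factor in its value is a factor in the value of one of the two given chains, so its value is nonzero. Its length is $n-(b-a)<n$, a contradiction.

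Now choose a shortest chain with the fewest marks. Let $u$ be its path, and let $(x_i,e_i,y_i)$, for $1\le i\le j$, be its data. By the claim the $x_i$ are distinct. So one swap at each $x_i$ turns $\Phi_0$ into a colouring $\Phi$ with $x_i\cdot_\Phi e_i=y_i$.

Expand $h(vA_u^\Phi)-h(vA_u)$ as above. A nonzero term is the value of a shortest chain whose marked states are among $x_1,\dots,x_j$, since $\Phi$ agrees with $\Phi_0$ elsewhere. By the claim, each of these states is marked at the same position as in the chosen chain. By the minimality of $j$, all of them are marked. So the only nonzero term is the value of the chosen chain. Hence $h(vA_u^\Phi)\ne h(vA_u)$, contrary to hypothesis. □

## 6. The obstruction

We use two elementary facts about an endomorphism of a finite-dimensional vector space. Its nullity on an invariant subquotient is at most its nullity on the whole space. And if it is singular on a subquotient, then it is singular.

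THEOREM 6.1. *Suppose that $G$ folds onto $H$, and that for some weighting $L$ has nullity at most one on $\Lambda(G/H)\otimes\mathbb F_p$. Then some colouring of $G$ over $H$ has degree prime to $p$.*

*Proof.* Fix this weighting, put $F=\mathbb F_p$, and write $W=\Lambda(G/H)\otimes F$. We use induction on $|V(G)|-|V(H)|$. If this number is zero, every colouring has degree one. Otherwise fix a colouring $\Phi_0$.

*Step 1: reduction.* Suppose that some sibling pair generates a congruence $\rho$ for $\Phi_0$ whose classes are not the fibres. Put $G'=G/\rho$.

The graph $G$ folds onto $G'$, because the same pair is a sibling pair over $G'$ and generates $\rho$. Also $G'$ folds onto $H$, because a congruence on $G'$ containing all sibling pairs pulls back to such a congruence on $G$. There is an exact sequence of free abelian groups

$$0\to\Lambda(G/G')\to\Lambda(G/H)\to\Lambda(G'/H)\to0,$$

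compatible with the Laplacians. So the nullity hypothesis holds for both $G\to G'$ and $G'\to H$. By induction each has a colouring of degree prime to $p$, and their composition is the required colouring.

We may therefore assume that every sibling pair $y,y'$ generates the congruence whose classes are the fibres. Then

$$W=\operatorname{span}\{(y-y')A_u^{\Phi_0}: u\text{ is a path from }\partial y\}. \tag{6.1}$$

Assume for a contradiction that $p$ divides the degree of every colouring.

*Step 2: a subquotient for each colouring.* Consider the subspaces of $W$ which are submodules for every colouring, and on which each operator $A_e^\Phi$ is independent of $\Phi$. Their sum $Z$ is again such a subspace. Put $Q=W/Z$. All our operators act on $Q$, and $L$ has nullity at most one there.

Let $\Phi$ be any colouring. Its minimal images have cardinality divisible by $p$, so $C^\Phi\subset W$. We claim that

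$$C^\Phi\cap Z\subset\ker\sigma,$$

with $\sigma$ as in (4.3). It is enough to consider $z\in C^\Phi\cap Z$ supported in one fibre. By Lemma 3.1, some mixed word $m$ collapses this fibre. Since $z$ has sum zero, $zA_m=0$. Since $z\in Z$, also $zA_u^\Phi=0$, where $u$ is the underlying path of $m$. The coordinate sum of $\sigma(z)$ equals that of $\sigma(zA_u^\Phi)$, and $\sigma(z)$ is supported on one state. So $\sigma(z)=0$.

Let $Q_0^\Phi\subset Q_1^\Phi$ be the images of $\ker\sigma$ and $C^\Phi$ in $Q$. By the claim, $\sigma$ induces an isomorphism

$$Q_1^\Phi/Q_0^\Phi\cong F^{V(H)} \tag{6.2}$$

that respects $P_I$, $A_e^\Phi$ and $L$.

*Step 3: one condition for all colourings.* By (6.2), $L$ is singular on $Q$, so its nullity there is exactly one. Choose a nonzero $\ell\in Q$ with $\ell L=0$, and a nonzero functional $h$ on $Q$ with $h(QL)=0$. Both are unique up to a scalar, and neither depends on a colouring.

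For each $\Phi$, the operator $L$ is singular on $Q_1^\Phi$ and on $Q/Q_0^\Phi$, again by (6.2). Uniqueness gives

$$\ell\in Q_1^\Phi,\qquad h(Q_0^\Phi)=0.$$

So $h$ induces a functional on $F^{V(H)}$ that vanishes on the image of the Laplacian of $H$. That Laplacian has nullity one, since it is singular and is the action of $L$ on a subquotient of $Q$. The induced functional is therefore a multiple of the coordinate sum.

On $F^{V(H)}$, a path from $I$ to $J$ sends the basis vector $I$ to the basis vector $J$. It follows that

$$h(\ell A_u^\Phi)=h(\ell P_I)\qquad\text{for every path } u \text{ from } I.$$

The right side does not depend on $\Phi$.

Lift $\ell$ to a vector $v\in W$. Regard $h$ as a functional on $W$, and extend it arbitrarily to $F^{V(G)}$. By the Untying Lemma,

$$h(vA_m)\ \text{ depends only on the underlying path of } m. \tag{6.3}$$

*Step 4: the contradiction.* The vectors $vP_I$ and $vA_m$ span a subspace of $W$ which is a submodule for every colouring. This subspace is not contained in $Z$, because $\ell\ne0$. Hence there are a mixed word $m$, possibly empty, an edge $e$, and colourings $\Phi,\Phi'$ such that

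$$vA_mA_e^\Phi\ne vA_mA_e^{\Phi'}.$$

Colourings are joined by swaps, so we may assume that $\Phi$ and $\Phi'$ differ by one swap. The difference of the two sides is then $c\,(y-y')$, where $c\ne0$ and $y,y'$ are siblings.

Apply $A_u^{\Phi_0}$ to both sides and use (6.3). This gives

$$h\bigl((y-y')A_u^{\Phi_0}\bigr)=0$$

for every path $u$ from $\partial y$. By (6.1), $h$ vanishes on $W$, which contradicts the choice of $h$. □

Since $G$ folds onto $B(G)$, we obtain the following statement for all graphs.

COROLLARY 6.2. *If a prime $p$ divides the degree of every colouring of $G$, then $r_p(G)\ge2$. In particular, if $K(G)$ is cyclic, the degrees of the colourings of $G$ have greatest common divisor one.*

## 7. The conjectures

THEOREM 7.1. *Suppose that $w(G)$ is a power of a prime $p$ and that $r_p(G)\le1$. Then $B(H)\le_S H$ for every $H\le_S G$. Consequently the Bunchy Factor Conjecture and the $O(G)$ Conjecture hold for $G$, and $O(G)$ is bunchy.*

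*Proof.* Let $H\le_S G$. By Lemmas 3.2(b) and 4.1, the degree of every colouring of $H$ is a power of $p$. By (4.2) we have $r_p(H)\le1$, so by Corollary 6.2 some colouring of $H$ has degree prime to $p$. This colouring has degree one, and $B(H)\le_S H$.

The case $H=G$ is the Bunchy Factor Conjecture. If $H$ is $\le_S$-minimal, then $H\cong B(H)$ is bunchy. Minimal elements exist by finiteness, and (2.3) shows that there is only one. □

Here is a family that lies outside the classes treated in [12] and [13]. For $n\ge2$, let $G_n$ have states $x_i,y_i,x_i',y_i'$ for $i\in\mathbb Z/n$, with edges

$$x_i\to x_i,\ y_i,\ x_i';\qquad y_i\to x_i,\ x_i,\ y_i';\qquad x_i'\to x_i;\qquad y_i'\to y_{i+1}.$$

The graph $M(G_n)$ has adjacency matrix $\begin{pmatrix}2&1\\1&0\end{pmatrix}$, and its fibres are the unprimed states and the primed states. Rule (2.2) gives $x_i\approx y_i$, then $x_i'\approx y_i'$, and then $x_i\approx y_{i+1}$. It follows that $B(G_n)=M(G_n)$.

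This graph is not a cycle of bunches. The graph $G_n$ is not weakly almost bunchy, since each of the $n$ states $x_i$ has two distinct followers over the double loop. It is not bi-resolving, since $x_i$ has in-degree four while the in-degrees in $B(G_n)$ are three and one.

Nor are all colourings of $G_n$ synchronizing. A colouring invariant under $i\mapsto i+1$ never merges two of the $x_i$, so its degree is at least $n$.

For $\tau\equiv1$ the Laplacian is

$$x_iL=2x_i-y_i-x_i',\qquad y_iL=3y_i-2x_i-y_i',$$

$$x_i'L=x_i'-x_i,\qquad y_i'L=y_i'-y_{i+1}.$$

These relations identify all the states in the cokernel of $L$ on $\mathbb Z^{V(G_n)}$, so that cokernel is $\mathbb Z$. Hence $L$ has nullity one modulo every prime, and $K(G_n)$ is cyclic.

The vector $\mu_\tau$ takes the value $2$ at $x_i,x_i'$ and the value $1$ at $y_i,y_i'$. So $w(G_n)$ divides $3n$. Thus Corollary 6.2 applies for every $n$, and Theorem 7.1 applies whenever $n$ is a power of $3$.

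## 8. Remarks

1. If $w(G)=1$, then both conjectures hold for $G$ by Lemmas 3.2(b) and 4.1 and by (2.3). So for a counterexample to either conjecture, one of two things must happen. Either $w(G)$ has two distinct prime factors, or $w(G)$ is a positive power of a prime $p$ and $K_\tau(G)$ contains $\mathbb Z/p\oplus\mathbb Z/p$ for every weighting $\tau$.

2. The hypothesis on $r_p$ is used, in Step 3 of Theorem 6.1, to make $\ell$ and $h$ independent of the colouring. When the nullity is two or more, different colourings may select different null vectors, and the Untying Lemma does not apply. We do not know whether the degrees have greatest common divisor one for every graph.

3. The hypothesis on $w(G)$ is used because Theorem 6.1 may produce different colourings for different primes. Removing one prime from the degree can introduce another. For example, on states $1,2,3,4$, let two colours act by

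   $$a:(1,2,3,4)\mapsto(3,3,4,1),\qquad b:(1,2,3,4)\mapsto(4,4,3,2).$$

   Both colours permute the classes $\{1,2\},\{3\},\{4\}$, and the degree is three. After the swap at state $1$, both colours permute the classes $\{1,3\},\{2,4\}$, and the degree is two.

4. To apply Theorem 7.1 it suffices to find one weighting for which the class sums of $\mu_\tau$ have greatest common divisor a power of $p$, and one for which $K_\tau(G)$ has cyclic $p$-part. The two weightings may differ. Each condition is a computation in integer linear algebra, and no search over colourings is needed.
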